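# Poisson–Dirichlet weights, Ruelle cascades and stable fluctuations in nonlinear spin glasses of random energy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolthausen and Kistler computed the free energy of random energy models whose Hamiltonian is a functional $\Phi$ of an empirical measure. They identified the Gibbs measure when $\Phi$ is linear. We identify the Gibbs measure and the limit law of the partition function for continuously differentiable $\Phi$, with no condition on second derivatives. We also treat the perceptron GREM and its nonhierarchical version, and prove convergence to Ruelle cascades, critical cases included. The proofs replace sharp large deviation estimates by the exchange of one disorder variable with an independent copy.

## 1. Model and results

### 1.1 The model

Let $I=\{1,\dots,n\}$ and $\Sigma_N=\prod_{a\in I}\{1,\dots,M_{a,N}\}$, where $N^{-1}\log M_{a,N}\to\gamma_a\in(0,\infty)$. For each nonempty $J\subseteq I$, let $\mu_J$ be a probability measure on a Polish space $S_J$. Put $S=\prod_JS_J$ and $\mu=\bigotimes_J\mu_J$. Write $\alpha_J=(\alpha_a)_{a\in J}$, take independent variables $X^J_{\alpha_J,i}\sim\mu_J$, and set
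$$
X_{\alpha,i}=(X^J_{\alpha_J,i})_J,\qquad L_\alpha=\frac1N\sum_{i=1}^N\delta_{X_{\alpha,i}},
$$
$$
Z_N=\sum_{\alpha\in\Sigma_N}e^{N\Phi(L_\alpha)},\qquad G_N(\alpha)=\frac{e^{N\Phi(L_\alpha)}}{Z_N}.
$$
We call $i$ the *column* index.

The model of [1] is the case $n=1$, $M_{1,N}=2^N$. The perceptron GREM of [3] is the *hierarchical* case, in which $S_J$ is a point unless $J=\{1,\dots,j\}$ for some $j$. The general dependence structure is that of [4].

Write $\rho(g)=\int g\,d\rho$. Let $\mathcal E$ be the class of Borel functions $g$ with $\mu(e^{\lambda|g|})<\infty$ for all $\lambda$. **Throughout**, we assume
$$\Phi(\rho)=\rho(g_0)+\Psi(\rho),$$
where $g_0\in\mathcal E$ is continuous and $\Psi$ is $C^1$. This means that there is a bounded function $(\rho,x)\mapsto\Psi'_\rho(x)$, jointly continuous for the weak topology, such that
$$
\Psi(\rho')-\Psi(\rho)=\int_0^1(\rho'-\rho)\big(\Psi'_{(1-t)\rho+t\rho'}\big)\,dt .
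$$
Such a $\Psi$ is bounded and continuous. Examples are $\iint W\,d\rho\,d\rho$ and $F(\rho(g_1),\dots,\rho(g_d))$, with $W,g_i$ bounded continuous and $F\in C^1$.

Put $\Phi'_\rho=g_0+\Psi'_\rho$. If an empirical measure $L$ is changed to $L'=L+(\delta_y-\delta_x)/N$, then
$$
N\big(\Phi(L')-\Phi(L)\big)=\int_0^1\big(\Phi'_{(1-t)L+tL'}(y)-\Phi'_{(1-t)L+tL'}(x)\big)\,dt. \tag{1}
$$

For $A\subseteq I$, let $\rho_A$ be the marginal of $\rho$ on $(x_J)_{J\subseteq A}$. Let $h_A(\rho)=H(\rho_A\mid\mu_A)$ be its relative entropy, and let $\gamma(A)=\sum_{a\in A}\gamma_a$. Define
$$
\mathcal R=\{\rho:\ h_A(\rho)\le\gamma(A)\text{ for all }A\},\qquad
F_*=\max_{\rho\in\mathcal R}\{\Phi(\rho)+\gamma(I)-h_I(\rho)\}.
$$
Let $\mathcal M$ be the set of maximizers. A nonempty set $A$ is *tight* for $\nu\in\mathcal M$ if $h_A(\nu)=\gamma(A)$.

### 1.2 Previous results

* **One level.** Bolthausen and Kistler proved $N^{-1}\log Z_N\to F_*$ for continuous $\Phi$ [1, Theorem 2.1]. For *linear*, non-lattice $\Phi$ at low temperature, they proved that the Gibbs weights converge to a Poisson–Dirichlet law [1, Theorem 2.4].
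* **Several levels.** The free energy and its Parisi formula were obtained in [3] for the hierarchical model, and by Kistler and Sebastiani [4] for the nonhierarchical model with linear $\Phi$. Free energies of nonlinear functionals motivated by the TAP approach are computed in [5, 6]. A description of the Gibbs measure by Ruelle cascades was announced in [3]. I know of no published proof, even for linear $\Phi$.
* **Related Gibbs measures.** Ruelle cascades are known for additive Gaussian energies. This is due to Bovier and Kurkova [7] for the GREM, and to Bolthausen and Kistler [2] for irreducible nonhierarchical models. The recent Poisson–Dirichlet theorem of Concetti and Franchini [8] concerns a linear Hamiltonian.

### 1.3 The order parameter

Suppose that the tight sets of $\nu\in\mathcal M$ are totally ordered by inclusion. List them, together with $\emptyset$ and $I$, as
$$\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k=I.$$
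Group the coordinates into blocks $x^j=(x_J:\ J\subseteq A_j,\ J\not\subseteq A_{j-1})$, and let $\mu^j$ be the law of $x^j$ under $\mu$. The following description, which for linear hierarchical models is that of [3], is proved in Section 2.

**Lemma 1.** *There are unique $0<m_1\le\dots\le m_k\le1$, with $m_k=1$ if $I$ is not tight, such that the functions*
$$
\phi_k=\Phi'_\nu,\qquad \phi_{j-1}(x^{<j})=\frac1{m_j}\log\int e^{m_j\phi_j(x^{<j},y)}\mu^j(dy)
$$
*satisfy*
$$
\nu(dx)=\prod_{j=1}^k\kappa_j(x^{<j},dx^j),\qquad \kappa_j(x^{<j},dx^j)=e^{m_j(\phi_j-\phi_{j-1})}\mu^j(dx^j). \tag{2}
$$

Level $j$ is *non-lattice* if there is no $d>0$ such that
$$\phi_j(x^{<j},y)-\phi_j(x^{<j},x^j)\in d\mathbb Z\qquad\text{for }\mu\otimes\mu^j\text{-almost all }(x,y).$$
For $n=1$, Lemma 1 says that each maximizer has the form $\nu\propto e^{m(\nu)\Phi'_\nu}\mu$. The condition is then the usual non-lattice condition on $\Phi'_\nu$.

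### 1.4 New results

Let $\Gamma_1<\Gamma_2<\cdots$ be a unit rate Poisson process on $(0,\infty)$. For $m<1$, put
$$\mathcal Z_m=\sum_i\Gamma_i^{-1/m},\qquad w^{(m)}=\big(\Gamma_i^{-1/m}/\mathcal Z_m\big)_{i\ge1}.$$
Thus $\mathcal Z_m$ is positive $m$-stable and $w^{(m)}$ has the Poisson–Dirichlet law $\mathrm{PD}(m)$. Put $\mathcal Z_1=1$ and $w^{(1)}=(0,0,\dots)$. Sequences carry the product topology.

**Theorem A (one level).** *Let $n=1$, and let $w^N$ be the decreasing sequence of Gibbs weights. Suppose that $m(\nu)$ has the same value $m$ for all $\nu\in\mathcal M$. If $m<1$, suppose also that $\Phi'_\nu$ is non-lattice for each $\nu\in\mathcal M$. Then there are deterministic $b_N=NF_*+o(N)$ such that*
$$
\big(w^N,\ e^{-b_N}Z_N\big)\Rightarrow\big(w^{(m)},\ \mathcal Z_m\big). \tag{3}
$$
*For given $\Phi$ and $\mu$, the first hypothesis holds for all but countably many values of $\gamma_1$.*

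The maximizers may be degenerate, and there may be infinitely many. For $m<1$, (3) implies that the points $N\Phi(L_\alpha)-b_N$ converge to a Poisson process of intensity $me^{-mt}dt$. Theorem A contains [1, Theorem 2.4] as the case $\Psi=0$. Under its hypotheses, it also sharpens the first-order asymptotics of [1, Theorem 2.1] to a limit law for $\log Z_N$ at order one.

Let $\mathbf P_N$ be the joint law of the disorder and of replicas $\alpha^1,\alpha^2,\dots$ sampled independently from $G_N$, and let $\mathbf E_N$ be its expectation. The *agreement set* of $\alpha$ and $\beta$ is $\{a:\alpha_a=\beta_a\}$. Put
$$R_{ab}=\max\{j:\ \alpha^a_{A_j}=\alpha^b_{A_j}\}.$$
We call $(R_{ab})_{a,b\le p}$ the *pattern* of $p$ replicas. The Ghirlanda–Guerra identities [9] for such an array are
$$
p\,E\big[f\,1_{\{R_{1,p+1}\ge j\}}\big]=E\Big[f\Big(\sum_{a=1}^p1_{\{R_{1a}\ge j\}}-m_j\Big)\Big],\qquad 1\le j\le k, \tag{4}
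$$
for all $p$ and all functions $f$ of the pattern of $p$ replicas.

For an exchangeable array, (4) says that replica $p+1$ joins a level-$j$ cluster containing $a$ earlier replicas with probability $(a-m_j)/p$. Subtraction gives the probability that it joins this cluster but none of its occupied subclusters. Hence (4) determines the law of the array.

For $m_1<\dots<m_k<1$, this law is the overlap law of the Ruelle cascade with these parameters [10; 11, Chapter 2]. In general, levels with equal $m_j$ merge, and levels with $m_j=1$ are never shared. We denote the law by $\mathrm{RPC}(m_1,\dots,m_k)$ in all cases.

**Theorem B (any number of levels).** *Suppose that $\mathcal M=\{\nu\}$, that the tight sets of $\nu$ are totally ordered, and that every level with $m_j<1$ is non-lattice. Then:*

1. *With $\mathbf P_N$-probability tending to one, the agreement set of two replicas is one of $A_0,\dots,A_k$. In particular, the Gibbs measure is asymptotically ultrametric.*
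2. *The array $(R_{ab})$ converges in law to $\mathrm{RPC}(m_1,\dots,m_k)$. The ranked weights of the marginal of $G_N$ on $\alpha_{A_j}$ converge in law to $w^{(m_j)}$.*
3. *For some deterministic $b_N=NF_*+o(N)$, (3) holds with $m=m_1$, where $w^N$ denotes the ranked weights of the marginal on $\alpha_{A_1}$.*

The Hamiltonian is not perturbed, and no average over parameters is taken. The hypotheses often hold automatically:

* The maximizer is unique if $\Phi$ is concave, by strict convexity of entropy.
* In the hierarchical model the tight sets are totally ordered. Indeed, $h_A=h_{A^\circ}$ for the largest initial segment $A^\circ\subseteq A$, so only initial segments can be tight.
* The non-lattice condition holds if $\mu$ has connected support and $g_0$ is bounded. The increment of $\phi_j$ is then continuous, vanishes for $y=x^j$, and is not identically zero at a tight level (see the proof of Lemma 1).

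In particular, **for the perceptron GREM of [3] with connected supports, the Gibbs measure converges to a Ruelle cascade for every bounded continuous potential and at every temperature.**

The centering $b_N$ is not explicit. Section 7 shows that the non-lattice condition, the ordering of the tight sets and the continuity of $\Psi'$ cannot simply be dropped.

**Method.** Exchanging one disorder variable with a fresh copy shows that multiplying the weight of a cluster by $e^t$ changes certain expectations by the factor $e^{m_jt}$. The admissible $t$ form a closed group, and differentiation at $t=0$ gives (4). Identities of this type appear in Panchenko's proof of ultrametricity [12], where they are deduced *from* the Ghirlanda–Guerra identities. The argument is also related in spirit to quasi-stationarity [13] and uses Lindeberg's replacement idea.

We use two standard facts [14, Chapters 2–4]. First, convergence in law of sampled partitions implies convergence of the ranked weights. Second, the seating rule $(a-m)/p$ produces ranked weights $w^{(m)}$. Thus all assertions about limiting weights follow from (4).

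## 2. Maximizers and exponential estimates

We write "w.h.p." for "with probability tending to one".

Given $g\in\mathcal E$ and $\varepsilon>0$, put $\lambda=(\gamma(I)+1)/\varepsilon$. By truncation and Lusin's theorem, there is a bounded continuous $\tilde g$ with $\mu(e^{\lambda|g-\tilde g|})\le2$. The entropy inequality, and Markov's inequality with a union bound, give respectively
$$
\sup_{\rho\in\mathcal R}\rho(|g-\tilde g|)\le\varepsilon,\qquad \max_\alpha L_\alpha(|g-\tilde g|)\le\varepsilon\quad\text{w.h.p.} \tag{5}
$$
In particular, $\Phi$ is continuous on the compact set $\mathcal R$, and $\mathcal M$ is nonempty and compact.

**Proof of Lemma 1.** Let $\rho$ have finite entropy and satisfy the constraints at the tight sets of $\nu$. By convexity, $(1-t)\nu+t\rho\in\mathcal R$ for small $t>0$. Differentiating $\Phi$ at $t=0$ and using convexity of $h_I$, we get
$$\rho(\Phi'_\nu)-h_I(\rho)\le\nu(\Phi'_\nu)-h_I(\nu).$$
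So $\nu$ solves a concave maximization problem with finitely many convex constraints, all of which $\mu$ satisfies strictly. There are therefore Lagrange multipliers $\lambda_j\ge0$ for the sets $A_j$, with $\lambda_k=0$ if $I$ is not tight.

Put $m_j^{-1}=1+\sum_{l\ge j}\lambda_l$. Among measures of finite entropy, $\nu$ maximizes
$$
\rho(\Phi'_\nu)-\sum_j\frac{h_{A_j}(\rho)-h_{A_{j-1}}(\rho)}{m_j}
=\phi_0-\sum_j\frac1{m_j}\int H\big(\rho(dx^j\mid x^{<j})\,\big|\,\kappa_j(x^{<j},dx^j)\big)\,d\rho .
$$
The equality is the chain rule for entropy. By Jensen's inequality all $\phi_j$ lie in $\mathcal E$, so the product in (2) has finite entropy. It is the only maximizer of this expression, which proves (2).

If $A_j$ is tight, then $h_{A_j}(\nu)>h_{A_{j-1}}(\nu)$. Hence $\kappa_j\ne\mu^j$, and $\phi_j$ is not almost surely constant in $x^j$. Downward induction on $j$ now gives uniqueness of the $m_j$. ∎

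The next lemma follows the first and second moment arguments of [1, 3, 4]. Distances between measures are in the Prokhorov metric.

**Lemma 2.** *In probability, $N^{-1}\log Z_N\to F_*$ and $\operatorname{dist}(L_{\alpha^1},\mathcal M)\to0$.*

**Proof.** *Lower bound.* Take $\nu\in\mathcal M$ and $\rho=(1-\varepsilon)\nu+\varepsilon\mu$. Then $h_A(\rho)<\gamma(A)$ for $A\neq\emptyset$. Put $\ell_A=\log(d\rho_A/d\mu_A)$. Let $E_\alpha$ be the event that $\Phi(L_\alpha)\ge\Phi(\rho)-\delta$ and $|L_\alpha(\ell_A)-h_A(\rho)|\le\delta$ for all $A$. The law of large numbers under $\rho$ gives, for large $N$,
$$\mathbb P(E_\alpha)\ge\tfrac12e^{-N(h_I(\rho)+\delta)}.$$

Two configurations with agreement set $A$ share exactly the variables with $J\subseteq A$. Given these variables, $e^{NL_\alpha(\ell_I-\ell_A)}$ has mean one. So the conditional probability of $E_\alpha$ is at most $e^{-N(h_I(\rho)-h_A(\rho)-2\delta)}$. For $\mathcal N=\sum_\alpha1_{E_\alpha}$ and small $\delta$, it follows that
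$$
\frac{\operatorname{Var}\mathcal N}{(\mathbb E\mathcal N)^2}\le\sum_{A\ne\emptyset}e^{N(h_A(\rho)-\gamma(A)+3\delta+o(1))}\to0 .
$$
Thus $N^{-1}\log Z_N\ge\Phi(\rho)+\gamma(I)-h_I(\rho)-3\delta$ w.h.p. Now let $\delta\to0$ and $\varepsilon\to0$.

*Upper bound.* Let $\mathcal R^\delta$ be the closed set of $\rho$ such that each $\rho_A$ is within distance $\delta$ of $\{H(\cdot\mid\mu_A)\le\gamma(A)\}$. Sanov's theorem and a union bound over $\alpha_A$ show that w.h.p. all $L_\alpha$ lie in $\mathcal R^\delta$.

Let $\mathcal C$ be closed, and suppose first that $g_0$ is bounded. Apply Markov's inequality and Varadhan's upper bound on $\mathcal C\cap\mathcal R^\delta$. Then let $\delta\to0$, using compactness of entropy level sets. This gives, for every real $z>\sup_{\mathcal C\cap\mathcal R}(\Phi+\gamma(I)-h_I)$,
$$\sum_{\alpha:L_\alpha\in\mathcal C}e^{N\Phi(L_\alpha)}\le e^{Nz}\qquad\text{w.h.p.}$$
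By (5), the same holds for unbounded $g_0$. Take for $\mathcal C$ first the whole space and then $\{\operatorname{dist}(\cdot,\mathcal M)\ge\varepsilon\}$. In the second case the supremum is smaller than $F_*$. ∎

**Lemma 3.** *For Borel $g\ge0$, we have $\mathbf E_N\,g(X_{\alpha^1,1})\le C\|g\|_{L^2(\mu)}$, with $C$ independent of $N$ and $g$.*

**Proof.** Let $G^-$ be the Gibbs measure obtained by replacing every $X_{\alpha,1}$ with one fixed point of $S$. It is independent of the first column. Regard $g$ and $g_0$ as functions of $\alpha$ through $X_{\alpha,1}$. By (1), boundedness of $\Psi'$ and Jensen's inequality,
$$G_N(g)\le C\,G^-(ge^{g_0})\,G^-(e^{-g_0}).$$
Integrate over the first column and apply Hölder's inequality. ∎

In the rest of this section, assume that $\mathcal M=\{\nu\}$ and that the tight sets are totally ordered. View $\Sigma_N$ as the leaves of a tree whose level-$j$ vertices are the sets $\{\alpha:\alpha_{A_j}=u\}$.

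Attach *auxiliary marks* to this tree, independently of the disorder and the replicas. Given the marks of earlier levels, the level-$j$ vertices receive independent marks with laws $\kappa_j(x^{<j},\cdot)$, where $x^{<j}$ lists the marks of the ancestors. Let $\tilde X_\alpha\in S$ collect the marks along the path to $\alpha$. For leaves with pattern $\pi$, the joint law $\nu_\pi$ of these vectors depends only on $\pi$.

**Lemma 4.** *(a) The agreement set of two replicas is w.h.p. empty or tight.*

*(b) For every pattern $\pi$ of $p$ replicas and every bounded Borel $g$ on $S^p$,*
$$
\mathbf E_N\Big[1_{\{R=\pi\}}\big(g(X_{\alpha^1,1},\dots,X_{\alpha^p,1})-\nu_\pi(g)\big)\Big]\to0 .
$$

**Proof.** Write $h_A=h_A(\nu)$, $s=\gamma(I)-h_I\ge0$ and $\ell_A=\log(d\nu_A/d\mu_A)$. By (2) and Jensen's inequality, $\ell_A\in\mathcal E$. Call $\alpha$ *good* if $|\Phi(L_\alpha)-\Phi(\nu)|\le\varepsilon$ and $|L_\alpha(\ell_A)-h_A|\le\varepsilon$ for all $A$. By Lemma 2 and (5), w.h.p. the replicas are good and every good $\alpha$ satisfies
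$$G_N(\alpha)\le e^{-N(s-2\varepsilon)}. \tag{6}$$

(a) There are at most $e^{N(2\gamma(I)-\gamma(A)+o(1))}$ pairs with agreement set $A$. As in Lemma 2, both members of such a pair are good with probability at most $e^{-N(2h_I-h_A-3\varepsilon)}$. On the event (6), their expected total weight is at most $e^{-N(\gamma(A)-h_A-7\varepsilon-o(1))}$. If $A$ is nonempty and not tight, this tends to zero for small $\varepsilon$.

(b) Call a tuple *tree-like* if all its agreement sets belong to $\{A_0,\dots,A_k\}$. By (a), only such tuples matter. For a tree-like tuple with pattern $\pi$, the columns are independent with a common law $\mu_\pi$, defined like $\nu_\pi$ with $\mu^j$ in place of $\kappa_j$.

Suppose the tuple has $n_j$ distinct ancestors at level $j$. Then $\log(d\nu_\pi/d\mu_\pi)$ is a sum with one term $\ell_{A_j}-\ell_{A_{j-1}}$ for each such ancestor and each $j$. Let $B$ be the event that the average of $g$ over the $N$ columns differs from $\nu_\pi(g)$ by more than $\delta$. A change of measure and Hoeffding's inequality give
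$$
\mathbb P(B,\ \text{all members good})\le2\exp\Big(-N\Big[\sum_jn_j(h_{A_j}-h_{A_{j-1}})+c-C\varepsilon\Big]\Big),
$$
where $c>0$ does not depend on $\varepsilon$.

The number of tuples is at most $\exp\big(N[\sum_jn_j\gamma(A_j\setminus A_{j-1})+o(1)]\big)$, and $A_1,\dots,A_{k-1}$ are tight. So on the event (6), the expected weight of the good tuples satisfying $B$ is at most
$$\exp\big(N[(n_k-p)s-c+C'\varepsilon+o(1)]\big).$$
Since $n_k\le p$, this tends to zero for small $\varepsilon$. Symmetry among the columns finishes the proof. ∎

Part (a) proves Theorem B(1).

## 3. The Gibbs weights for one level

Assume the hypotheses of Theorem A. We prove that (4) holds in the limit.

Fix a partition $\pi$ of $\{1,\dots,p\}$ in which the block of $1$ has size $a$. Write $\alpha=\alpha^1$ and $w=G_N(\alpha)$. Let $u\in[0,1]$ be the probability that $p-a$ independent samples from $G_N(\cdot\mid\Sigma_N\setminus\{\alpha\})$ form the remaining blocks of $\pi$. Then
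$$\mathbf P_N(\pi)=\mathbf E_N\big[u\,w^{a-1}(1-w)^{p-a}\big]. \tag{7}$$
Requiring also $\alpha^{p+1}=\alpha^1$ inserts one more factor $w$.

Let $X=X_{\alpha,1}$, and let $Y\sim\mu$ be independent of everything else. Put
$$L'=L_\alpha+(\delta_Y-\delta_X)/N,\qquad \Delta_N=N(\Phi(L')-\Phi(L_\alpha)),$$
$$r_t(w)=\frac{e^t}{1-w+e^tw},\qquad \tau_tw=w\,r_t(w).$$
For a fixed configuration $\alpha$, exchanging $X_{\alpha,1}$ and $Y$ preserves the law of the disorder. It leaves $u$ unchanged and turns $w$ into $\tau_{\Delta_N}w$. Summing over $\alpha$ gives, for bounded continuous $\psi$, the exact identity
$$
\mathbf E_N\,\psi(w,u,L_\alpha,Y,X)=\mathbf E_N\big[r_{\Delta_N}(w)\,\psi(\tau_{\Delta_N}w,u,L',X,Y)\big]. \tag{8}
$$

By Lemma 2, every subsequence has a further subsequence along which $(w,u,L_\alpha)$ converges to a law $Q$ on $[0,1]^2\times\mathcal M$. By column symmetry, the conditional law of $X$ given this triple is $L_\alpha$. Hence $(w,u,L_\alpha,X,Y)$ converges to $Q(dw,du,d\nu)\,\nu(dx)\,\mu(dy)$. By (1), $\Delta_N$ converges jointly with it to $\Delta=\Phi'_\nu(y)-\Phi'_\nu(x)$.

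The factors $r_{\Delta_N}\le e^{|\Delta_N|}$ are uniformly integrable by Lemma 3, so (8) passes to the limit. On its left side, interchange the names $x,y$ and use
$$\nu(dy)\mu(dx)=e^{m\Delta}\nu(dx)\mu(dy).$$
Let $q$ be the conditional law of $w$ given $(u,\nu)$. We find that for almost every $(u,\nu)$, the identity
$$
\int r_t(w)\chi(\tau_tw)\,q(dw)=e^{mt}\int\chi\,dq\qquad\text{for all }\chi\in C[0,1] \tag{9}
$$
holds at $t=\Phi'_\nu(y)-\Phi'_\nu(x)$ for $\mu\otimes\mu$-almost all $(x,y)$. Since $\tau_s\tau_t=\tau_{s+t}$ and $r_{s+t}(w)=r_s(\tau_tw)r_t(w)$, the numbers $t$ satisfying (9) form a closed subgroup of $\mathbb R$.

*Case $m<1$.* By the non-lattice condition, this subgroup is $\mathbb R$. For $\chi(w)=w^{a-1}(1-w)^{p-a}$ we have
$$r_t(w)\chi(\tau_tw)=\chi(w)\,e^{at}(1-w+e^tw)^{-p}.$$
Differentiating (9) at $t=0$ gives $p\int w\chi\,dq=(a-m)\int\chi\,dq$. Multiply by $u$ and integrate. By (7), the result is (4).

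*Case $m=1$.* If $\nu\ne\mu$, then $\Phi'_\nu$ is not almost surely constant, so (9) holds for some $t>0$. Taking $\chi=1$ forces $q=\delta_0$. If $\mu\in\mathcal M$, then $F_*=\Phi(\mu)+\gamma_1$. Lemma 2 and (5) then show that w.h.p. $w\le e^{-N\gamma_1/2}$ whenever $L_\alpha$ is in a small fixed neighbourhood of $\mu$. Thus $w\to0$ in probability, which gives (4) with $m=1$.

**The countability assertion.** Put $f(\gamma)=\max\{\Phi(\rho)-h_I(\rho):h_I(\rho)\le\gamma\}$. We claim that each maximizer $\nu$ at $\gamma$ satisfies
$$
f(\gamma+\delta)\ge f(\gamma)+\big(m(\nu)^{-1}-1\big)\delta+o(|\delta|)\qquad(\delta\to0). \tag{10}
$$
If $I$ is not tight, use $\nu$ itself as a competitor. Otherwise use $\nu^\theta\propto e^{\theta\Phi'_\nu}\mu$. At $\theta=m(\nu)$, the derivatives of $\Phi(\nu^\theta)$ and $h_I(\nu^\theta)$ are $\sigma^2$ and $m(\nu)\sigma^2$, where $\sigma^2=\operatorname{Var}_\nu(\Phi'_\nu)>0$. This proves (10).

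If two maximizers have different $m(\nu)$, choose a rational $\lambda$ strictly between the two slopes in (10). Then $\gamma$ is a strict local minimum of $\gamma'\mapsto f(\gamma')-\lambda\gamma'$. A real function has at most countably many strict local minima, so there are at most countably many such $\gamma$.

The joint convergence with $Z_N$ is proved in Section 6.

## 4. Functionals of weighted trees

In Sections 4 and 5 we assume the hypotheses of Theorem B. For a probability $G$ and a function $V$ on the leaves, write $G[V]=e^VG/G(e^V)$. The following estimate lets us replace a normalizing constant by an average over additional replicas.

**Lemma 5.** *Let $G$ and $V$ be random, and let $\Xi$ be a random variable. Given these, let $\beta^1,\dots,\beta^q$ be independent samples from $G$. Then*
$$
E\Big[|\Xi|\,\Big|G(e^V)^{-p}-\Big(\frac1q\sum_{b=1}^qe^{V(\beta^b)}\Big)^{-p}\Big|\Big]\le\frac{C\|\Xi\|_4}{\sqrt q},
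$$
*where $C$ depends only on $p$ and on a bound for $E\,G(e^{(4p+4)|V|})$.*

**Proof.** Call the two averages $z$ and $z'$. Then
$$|z^{-p}-z'^{-p}|\le p|z-z'|(z^{-p-1}+z'^{-p-1}).$$
We have $\|z-z'\|_2\le Cq^{-1/2}$. Jensen's inequality bounds the $L^4$ norms of $z^{-p-1}$ and $z'^{-p-1}$. Apply Hölder's inequality. ∎

A *level-$j$ polynomial* is a function of a level-$j$ vertex $c$ and a probability $G$ of the form
$$P(c,G)=G^{\otimes p}\big(f(R)\,1_{\{\alpha^1\in c\}}\big), \tag{11}$$
with $p$ and $f$ independent of $N$. Polynomials form a vector space of countable dimension, and $|P(c,G)|\le\|f\|_\infty G(c)$.

A function $K(c,G)$, defined for each $N$, is *regular* if for every $\varepsilon>0$ there is a polynomial $P$ such that
$$|K(c,G)-P(c,G)|\le\varepsilon\,G(c)\qquad\text{for all }N,c,G.$$

**Lemma 6.** *For each level-$j$ vertex $c$, let $\chi_c$ be a bounded random variable and $V_c$ a random function on the leaves whose values have all exponential moments. Suppose that, for every $q$ and all leaves $\alpha^1,\dots,\alpha^q$ with $\alpha^1\in c$, the law of $(\chi_c,V_c(\alpha^1),\dots,V_c(\alpha^q))$ depends only on their pattern. Then for each polynomial $P$, the function*
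$$K(c,G)=E\big[\chi_c\,P(c,G[V_c])\big]$$
*is regular, and $|K(c,G)|\le C\|\chi_c\|_2\,G(c)$. The constant depends only on $P$ and on bounds for the exponential moments.*

**Proof.** Write
$$
P(c,G[V_c])=G^{\otimes p}\Big(f(R)\,1_{\{\alpha^1\in c\}}\,e^{\sum_{a\le p}V_c(\alpha^a)}\Big)\,G(e^{V_c})^{-p}.
$$
The bound follows from the inequalities of Hölder and Jensen. For regularity, apply Lemma 5 with $\alpha^1,\dots,\alpha^p$ fixed, and then sum over them. The total error is at most $Cq^{-1/2}G(c)$. After averaging over $(\chi_c,V_c)$, the approximation is a polynomial in $p+q$ replicas. ∎

Pass to any subsequence along which the law of $(R_{ab})$ converges. For every regular $K$ at level $j$, the limit
$$\Lambda_j(K)=\lim_N\mathbb E\sum_{c\text{ at level }j}K(c,G_N)$$
then exists. Define the shift
$$\theta_tK(c,G)=K(c,G[t1_c]).$$
We have $\theta_s\theta_t=\theta_{s+t}$ and $G[t1_c](c)\le e^{|t|}G(c)$. With Lemma 6, the latter bound shows that $\theta_t$ preserves regularity.

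For $P$ as in (11), $\frac d{dt}\theta_tP=\theta_tDP$, where $DP$ is the polynomial associated with
$$f(R)\Big(\sum_{a\le p}1_{\{R_{1a}\ge j\}}-p\,1_{\{R_{1,p+1}\ge j\}}\Big).$$
Taylor's formula, with remainder controlled by $D^2P$, shows that $t\mapsto\Lambda_j(\theta_tP)$ is differentiable, with derivative $\Lambda_j(DP)$ at zero. In particular,
$$
\mathbb H_j=\{t:\ \Lambda_j(\theta_tK)=e^{m_jt}\Lambda_j(K)\text{ for all regular }K\}
$$
is a closed subgroup of $\mathbb R$, since membership can be tested on polynomials.

If $\mathbb H_j=\mathbb R$, then $\Lambda_j(DP)=m_j\Lambda_j(P)$, which is exactly (4) at level $j$. So Theorem B(2) follows from the next proposition.

## 5. The exchange argument on the tree

**Proposition 7.** *$\mathbb H_j=\mathbb R$ for $j=1,\dots,k$.*

**Proof.** We use downward induction. Fix $j$ and assume $\mathbb H_l=\mathbb R$ for all $l>j$.

Let $Y\sim\mu^j$ be independent of everything else. Let $x^Y$ denote $x$ with its block $x^j$ replaced by $Y$, and put
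$$U_l(x)=\phi_l(x^Y)-\phi_l(x),\qquad \tilde U_l(\alpha)=U_l(\tilde X_\alpha)\qquad(j\le l\le k).$$
The variables $\tilde U_l(\alpha)$ have all exponential moments.

Fix a level-$j$ polynomial $P$ as in (11) and a bounded Borel function $\psi(x^{<j},x^j,y)$. Let $\psi^*$ be $\psi$ with its last two arguments interchanged. The letter $v$ denotes a level-$j$ vertex. Write $X_v$ and $\tilde X_v$ for the first $j$ blocks of $X_{\alpha,1}$ and $\tilde X_\alpha$, where $\alpha\in v$. Put $\psi_v=\psi(\tilde X_v,Y)$ and
$$a_l=\mathbb E\sum_v\psi_v\,P\big(v,G_N[1_v\tilde U_l]\big).$$
On $v$, the function $\tilde U_j$ is constant; denote its value by $U$. The law of $(\psi_v,U)$ does not depend on $v$ or $N$.

**Step 1: exchange.** We show that
$$a_k\to E[\psi_ve^{m_jU}]\,\Lambda_j(P). \tag{12}$$

For fixed $v$, exchange $Y$ with the disorder variables forming the $j$th block of $X_v$. This preserves the joint law. Let $\Delta_v(\beta)$ be the resulting change of $N\Phi(L_\beta)$. Then
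$$
\mathbb E\sum_v\psi^*(X_v,Y)P(v,G_N)=\mathbb E\sum_v\psi(X_v,Y)P(v,G_N[\Delta_v]). \tag{13}
$$
By Lemma 4(b), the left side tends to $E[\psi^*(\tilde X_v,Y)]\,\Lambda_j(P)$. By (2), this equals the right side of (12).

Taking $v$ to be the ancestor of $\alpha^1$, the right side of (13) is
$$
\mathbf E_N\Big[\psi(X_v,Y)\,f(R)\,e^{\sum_{a\le p}\Delta_v(\alpha^a)}\,G_N(e^{\Delta_v})^{-p}\Big].
$$
For any $\beta$, the exchange replaces some coordinates of $X_{\beta,1}$ by the corresponding coordinates of $Y$. By (1), $|\Delta_v(\beta)|$ is at most a constant plus the sum of $|g_0|$ over the finitely many vectors obtainable in this way, including $X_{\beta,1}$ itself. This bound does not involve $v$. By Lemma 3, when $\beta$ is a replica, each exponential moment of the bound is bounded uniformly in $N$.

Lemma 5 therefore replaces $G_N(e^{\Delta_v})$ by an average over $q$ more replicas, with error $O(q^{-1/2})$ uniformly in $N$. By Lemma 4(a), the $p+q$ replicas are w.h.p. tree-like. On that event:

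* If $\alpha^a\notin v$, then $\alpha^a$ uses none of the exchanged variables, so $\Delta_v(\alpha^a)=0$.
* If $\alpha^a\in v$, then its whole $j$th block is replaced. By (1), Lemma 2 and the tightness given by Lemma 3, $\Delta_v(\alpha^a)-U_k(X_{\alpha^a,1})\to0$ in probability.

For fixed $q$, we may thus replace $\Delta_v(\alpha^a)$ by $1_v(\alpha^a)U_k(X_{\alpha^a,1})$. After integrating over $Y$, Lemma 4(b) then replaces each $X_{\alpha^a,1}$ by $\tilde X_{\alpha^a}$. All the integrands are bounded in $L^2$ uniformly in $N$, so truncation justifies both replacements.

By Lemma 5 again, the resulting expression is $a_k+O(q^{-1/2})$. Letting $N\to\infty$ and then $q\to\infty$ proves (12).

**Step 2: removing the deeper marks.** We show that
$$a_l-a_{l-1}\to0\qquad(j<l\le k). \tag{14}$$

Let $\mathcal F$ be generated by $Y$ and the marks of levels less than $l$. For a level-$l$ vertex $c$, let $\xi_c$ be the value of $\tilde U_l-\tilde U_{l-1}$ on $c$. Given $\mathcal F$, the $\xi_c$ are independent. By (2), $e^{m_l\xi_c}$ is the density of $\kappa_l((x^Y)^{<l},\cdot)$ with respect to $\kappa_l(x^{<l},\cdot)$, evaluated at the mark of $c$. Hence
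$$E[e^{m_l\xi_c}\mid\mathcal F]=1. \tag{15}$$

Take independent Bernoulli variables $B_c$ with parameter $s\in[0,1]$. Define
$$
V_v=1_v\tilde U_{l-1}+\sum_{c\subseteq v}B_c\xi_c1_c,\qquad a(s)=\mathbb E\sum_v\psi_vP(v,G_N[V_v]).
$$
Then $a(0)=a_{l-1}$ and $a(1)=a_l$. For given $c$, let $v$ be its level-$j$ ancestor, and let $V^c$ be $V_v$ with $B_c$ set to zero. Differentiating in $s$ gives
$$
a'(s)=\mathbb E\sum_c\psi_v\Big(P(v,G_N[V^c+\xi_c1_c])-P(v,G_N[V^c])\Big).
$$

For any $G$, we have $\frac d{dt}P(v,G[t1_c])=\hat P(c,G[t1_c])$, where
$$
\hat P(c,G)=G^{\otimes(p+1)}\Big(f(R)\,1_{\{\alpha^1\in v\}}\Big(\sum_{a\le p}1_{\{\alpha^a\in c\}}-p\,1_{\{\alpha^{p+1}\in c\}}\Big)\Big).
$$
This is a level-$l$ polynomial. Indeed, when $\alpha^a\in c$, the event $\alpha^1\in v$ is the event $R_{1a}\ge j$, and we can relabel the replicas in each term.

Set
$$
\eta_{c,t}=E\big[1_{\{0\le t<\xi_c\}}-1_{\{\xi_c\le t<0\}}\,\big|\,\mathcal F\big],\qquad
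K_{s,t}(c,G)=E\big[\psi_v\,\eta_{c,t}\,\hat P(c,G[V^c])\big].
$$
The last expectation is over $Y$, the marks and the Bernoulli variables. Since $\xi_c$ has all exponential moments, $\|\eta_{c,t}\|_2\le Ce^{-2|t|}$. By Lemma 6, $K_{s,t}$ is regular and
$$|K_{s,t}(c,G)|\le Ce^{-2|t|}G(c),$$
uniformly in $s$.

Given $\mathcal F$, the variable $\xi_c$ is independent of $V^c$. Writing each difference in $a'(s)$ as an integral from $0$ to $\xi_c$, we obtain
$$a'(s)=\int_{\mathbb R}\mathbb E\sum_c\theta_tK_{s,t}(c,G_N)\,dt .$$
On the other hand, (15) gives
$$\int e^{m_lt}\eta_{c,t}\,dt=\frac1{m_l}E[e^{m_l\xi_c}-1\mid\mathcal F]=0,$$
so $\int e^{m_lt}K_{s,t}\,dt=0$ identically. Therefore
$$
a_l-a_{l-1}=\int_0^1\!\!\int_{\mathbb R}\mathbb E\sum_c\big(\theta_tK_{s,t}-e^{m_lt}K_{s,t}\big)(c,G_N)\,dt\,ds .
$$
The integrand is bounded by $Ce^{-|t|}$. It tends to zero for every $(s,t)$ because $\mathbb H_l=\mathbb R$. Dominated convergence proves (14).

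**Step 3: the group.** By dominated convergence, $a_j\to E[\psi_v\Lambda_j(\theta_UP)]$. Together with (12) and (14), this gives
$$E\big[\psi_v\big(\Lambda_j(\theta_UP)-e^{m_jU}\Lambda_j(P)\big)\big]=0 .$$
The function $\psi$ is arbitrary, and the polynomials have a countable spanning set. Hence $U\in\mathbb H_j$ almost surely. If $m_j<1$, the non-lattice condition gives $\mathbb H_j=\mathbb R$, because $\nu$ and $\mu$ have the same null sets.

Suppose now that $m_j=1$. We claim that
$$\mathbb E\sum_vG_N(v)^2\to0. \tag{16}$$
If $A_j$ is not tight, then $A_j=I$ and (16) follows from Lemma 4(a). If $A_j$ is tight, then $U$ is not almost surely zero, so $\mathbb H_j$ contains some $t>0$. Taking $P(v,G)=G(v)$ gives
$$\mathbb E\sum_v\frac{G_N(v)}{1+(e^t-1)G_N(v)}\to1,$$
which implies (16).

Finally, every polynomial satisfies $|\theta_tP-e^tP|(v,G)\le C_{P,t}\,G(v)^2$. Indeed, the normalizing constant is $1+O(G(v))$, and tuples with a second replica in $v$ have mass $O(G(v)^2)$. So (16) gives $\mathbb H_j=\mathbb R$. ∎

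## 6. The partition function

We now complete Theorem A and prove Theorem B(3). Write $m=m_1$. In both settings we have shown that $w^N\Rightarrow w^{(m)}$. We also know that, for each nonempty $J$,
$$\mathbf P_N\big(\alpha^1_J=\alpha^2_J,\ R_{12}=0\big)\to0. \tag{17}$$
This is trivial for $n=1$ and follows from Lemma 4(a) otherwise.

We use the Efron–Stein inequality in the form [15, Theorem 3.1]
$$\operatorname{Var}T\le\sum_{J,u}\mathbb E\,(T-T^{J,u})_+^2 .$$
Here $T^{J,u}$ is $T$ computed after independently resampling the row $(X^J_{u,i})_{i\le N}$. For a statistic $B$ with median $b$, we apply it to $T=\max(-1,\min(1,B-b))$. Since $T$ has median zero, $\mathbb ET^2\le2\operatorname{Var}T$.

**Case $m=1$.** Take $B=\log Z_N$. Resampling a row leaves the configurations with $\alpha_J\ne u$ unchanged. Therefore
$$(T-T^{J,u})_+\le\min\{2,-\log(1-G_N(\alpha_J=u))\}\le4\,G_N(\alpha_J=u).$$
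By (17) and $\mathbf P_N(R_{12}\ge1)\to0$, we get $\operatorname{Var}T\to0$. This proves (3).

**Case $m<1$.** Let $v_1,v_2,\dots$ be the level-one vertices in decreasing order of their unnormalized weights $W_i=Z_Nw_i^N$. Fix an integer $r$ and take
$$B=\frac1r\sum_{i\le r}\log W_i .$$
We show that $B$ is concentrated when $r$ is large.

Fix $J$. For $i\le r+1$, put
$$q_{i,u}=G_N(\alpha_J=u\mid v_i),\qquad d_i=\log(W_i/W_{r+1}).$$
Note that $\sum_uq_{i,u}=1$. After resampling row $(J,u)$, the vertex $v_i$ has weight at least $(1-q_{i,u})W_i$. Since $B$ is the largest average log-weight of $r$ distinct vertices,
$$B-B^{J,u}\le-\frac1r\sum_{i\le r}\log(1-q_{i,u}).$$
Distinguishing whether some $q_{i,u}$ with $i\le r$ exceeds $1/2$, we get $(T-T^{J,u})_+^2\le8\sum_{i\le r}q_{i,u}$. Hence
$$D_J:=\sum_u(T-T^{J,u})_+^2\le8r. \tag{18}$$

For a sharper bound, let $i(u)$ maximize $q_{i,u}$ over $i\le r+1$. Let $e_u$ be the sum of the other $r$ values. Then
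$$
\sum_ue_u^2\le r\sum_{i\ne i'}\sum_uq_{i,u}q_{i',u}
\le\frac r{(w^N_{r+1})^2}\,G_N^{\otimes2}\big(\alpha_J^1=\alpha_J^2,\ R_{12}=0\big).
$$
This tends to zero in probability, by (17) and because $w^{(m)}_{r+1}>0$ almost surely. In particular, w.h.p. all $e_u\le1/2$.

After resampling, we may either keep $v_1,\dots,v_r$ or use all of $v_1,\dots,v_{r+1}$ except $v_{i(u)}$. When $e_u\le1/2$, the better of these choices gives
$$r\,(B-B^{J,u})\le2e_u+\min\{-\log(1-q_{i(u),u}),\ d_{i(u)}\}.$$
For $q\in[0,1]$ and $d\ge0$, we have $\min\{-\log(1-q),d\}^2\le2q(1+d^2)$. So w.h.p.
$$D_J\le\frac1{r^2}\Big(8\sum_ue_u^2+4\sum_{i\le r+1}(1+d_i^2)\Big). \tag{19}$$

The sum $\sum_id_i^2$ converges in law to $m^{-2}\sum_{i\le r}\log^2(\Gamma_{r+1}/\Gamma_i)$. This has mean $2r/m^2$, because the ratios $\Gamma_i/\Gamma_{r+1}$ are the order statistics of $r$ independent uniform variables. Combining (18) and (19) and summing over $J$, we obtain
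$$\limsup_N\mathbb E\min\{1,(B-b)^2\}\le C/r. \tag{20}$$

Define
$$\Theta_r(w)=-\frac1r\sum_{i\le r}\log(i^{1/m}w_i),\qquad b_{N,r}=b+\frac{\log r!}{mr}.$$
Then
$$\log Z_N-b_{N,r}=(B-b)+\Theta_r(w^N).$$
For fixed $r$, the pair $(w^N,\Theta_r(w^N))$ converges in law to $(w^{(m)},\Theta_r(w^{(m)}))$. As $r\to\infty$,
$$\Theta_r(w^{(m)})=\log\mathcal Z_m+\frac1{mr}\sum_{i\le r}\log\frac{\Gamma_i}i\to\log\mathcal Z_m\qquad\text{almost surely}.$$
By (20), taking $b_N=b_{N,r(N)}$ with $r(N)\to\infty$ slowly enough gives (3). In both cases, Lemma 2 gives $b_N=NF_*+o(N)$. This completes the proofs of Theorems A and B. ∎

## 7. The role of the hypotheses

**The non-lattice condition.** If $n=1$ and $\Phi(\rho)=\rho(g_0)$ with $g_0$ integer valued, all ratios of Gibbs weights lie in $e^{\mathbb Z}$. At low temperature the limit cannot be $\mathrm{PD}(m)$.

**The ordering of tight sets.** In the product of two independent low-temperature random energy models, both $\{1\}$ and $\{2\}$ are tight. Ultrametricity fails there, as noted in [2].

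In general, two incomparable tight sets $A,B$ force an exact conditional independence. Put $\ell_A=\log(d\nu_A/d\mu_A)$. Let $\sigma$ be the probability measure with density $e^{\ell_A+\ell_B-\ell_{A\cap B}}$ with respect to $\mu_{A\cup B}$. Then
$$
0\le H(\nu_{A\cup B}\mid\sigma)=h_{A\cup B}(\nu)+h_{A\cap B}(\nu)-\gamma(A)-\gamma(B)\le0 .
$$
So under $\nu$, the families $(x_J)_{J\subseteq A}$ and $(x_J)_{J\subseteq B}$ are independent given $(x_J)_{J\subseteq A\cap B}$. The ordering hypothesis excludes only maximizers with such a factorization. Some Gaussian models of this kind are nevertheless ultrametric [2], and Theorem B does not cover them.

**Continuity of the derivative.** Take $n=1$, $M_{1,N}=2^N$, and a bounded continuous non-lattice $g$ for which the linear model has maximizer $\nu$ and parameter $m<1$. By [1, Proposition 4.4], its two largest energies are $Nu_N+O(1)$ in probability, where
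$$u_N=\nu(g)-\frac{\log N}{2mN}.$$

Choose a function $F$ with $1\le F'\le2$, smooth away from $\nu(g)$, as follows. For $N=2^{2^i}$ with $i$ large, let $F'=2$ within distance $\sqrt{\log N}/N$ of $u_N$. Let $F'=1$ outside the intervals with twice these radii. These intervals are short compared with their distance from $\nu(g)$. Hence $F$ is differentiable everywhere, with $F'(\nu(g))=1$.

Put $\Phi(\rho)=F(\rho(g))$. On $\mathcal R$, the measure $\nu$ maximizes both $\rho(g)-h_I(\rho)$ and $\rho(g)$. Since $F(u)-u$ is nondecreasing, $\nu$ is still the unique maximizer, with the same $m$. Every hypothesis of Theorem A holds except continuity of $\Psi'$.

Along the chosen subsequence, however, the gap between the two largest energies is w.h.p. doubled. So $w_2^N/w_1^N$ converges in law to $(\Gamma_1/\Gamma_2)^{2/m}$ instead of $(\Gamma_1/\Gamma_2)^{1/m}$. Thus "continuously differentiable" cannot be weakened to "differentiable with bounded derivative".
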